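\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{definition}
\newtheorem{facts}[equation]{Facts}
\newtheorem{construction}[equation]{}

\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\begin{document}

\title{Simple connectedness of a product of arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected space is simply connected, in the sense of covering theory,
when all its coverings are trivial. The classical theorem that a product of
two such spaces is simply connected assumes that one factor is locally
connected. We show that the theorem is false without any hypothesis: there
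are a metrizable space and a regular Lindel\"of space, both path connected
and simply connected, whose product has a connected infinite cyclic
covering. We also show that it is true if one factor is separable
metrizable or locally compact Hausdorff and the other is arbitrary, and for
any family of metrizable spaces. A finiteness condition on open covers
characterizes the simply connected spaces $X$ such that, for every $Y$, all
coverings of $X \times Y$ come from $Y$. The Lindel\"of space in the example
has trivial shape, so the shape of a product of two paracompact spaces is
not determined by the shapes of the factors.
\end{abstract}

\maketitle

{\sc introduction.}
Call a non-empty connected space \emph{simply connected} if all its
coverings are trivial. Chevalley \cite[Ch.~II]{C} develops covering theory
from this definition for locally connected spaces, and proves that the
product of two simply connected spaces is simply connected. Bourbaki
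\cite[Ch.~I, \S 6]{B} adopts the definition for arbitrary spaces, and proves
the product theorem when one of the factors is locally connected. This
leaves the question whether the product of two simply connected spaces is
always simply connected. We know of no earlier answer. Here we answer it in
the negative, and we prove the product theorem for large classes of spaces
that need not be locally connected.

Loops do not decide the question, since a space with trivial fundamental
group can have non-trivial coverings (see \cite{Dy}). Covering theory
without local connectedness has usually been pursued by restricting the
class of coverings. This is done with the overlays of Fox \cite{F} (see
also \cite[\S 7]{Me}), and with the covering projections of a topos of Dubuc
\cite{D}. Restricting the coverings does not repair the product theorem,
because our counterexample is the inverse image of $\bb{R} \to S^1$ under an
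explicit map. In particular it shows that Eilenberg's property (b)
\cite{E}, that every map to the circle has a continuous logarithm, can be
lost in a product of two connected paracompact spaces.

There is a parallel question in shape theory. Keesling \cite{Ke} showed
that $X \times Y$ need not be the product of $X$ and $Y$ in the shape
category. Nevertheless, Kodama \cite{Ko} proved that its shape depends only
on the shapes of $X$ and $Y$ when both are metrizable and one is compact.
(For products of $\infty$-topoi see \cite{L}.) For general Tychonoff spaces
such a statement is excluded by Nov\'ak's pseudocompact spaces with
non-pseudocompact product \cite{N}, which are not paracompact. Our example
shows that it fails for paracompact spaces, even when one factor is
metrizable and the other has the shape of a point.

In section \ref{transport} we follow the classical method of transporting
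points along the slices $X \times \{y\}$, and reduce the problem to the
continuity of this transport. In section \ref{linked} we introduce
\emph{finitely linked} spaces (definition \ref{deflinked}). Among simply
connected spaces they are exactly those for which transport is always
continuous (theorem \ref{criterion}), and they include all the separable
metrizable ones (theorem \ref{lindelof}). In section \ref{compact} we show
that transport is always continuous on compact families. Section
\ref{products} collects the resulting product theorems (theorem
\ref{positive}). Section \ref{example} contains the counterexample (theorem
\ref{negative}), and section \ref{shape} its consequence for shape (theorem
\ref{shapeproduct}).

\vspace{1ex}

\emph{Comparison between the separable, metrizable and general cases.}

Let $X$ and $Y$ be simply connected, with $X$ metrizable.

If $X$ is separable, then $X \times Y$ is simply connected whatever $Y$ is.

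If $X$ is not separable, then $X \times Y$ is still simply connected when
$Y$ is metrizable, or merely first countable.

With no condition on $Y$ the conclusion fails. It fails for an $X$ of
weight $\aleph_1$, which by the first case is the least possible weight.

\vspace{1ex}

{\sc context.}
We work in ZFC, and separation axioms are assumed only where they are
mentioned. Regular spaces are Hausdorff. A \emph{covering} of $X$ is a map
$E \to X$ such that every point has an open neighborhood $U$ over which $E$
is isomorphic to $U \times S$, with $S$ discrete of any cardinality. It is
\emph{trivial} if one can take $U = X$. Coverings are the \'etale spaces of
the locally constant sheaves. Sections are understood to be continuous. A
\emph{box} in $X \times Y$ is a product of two open sets. For general
topology we refer to \cite{En}, and for shape to \cite{MS}.

\tableofcontents

\section{Coverings of a product and transport along one factor}
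\label{transport}

We shall use the following standard facts about a covering $E \to X$.

\begin{facts} \label{facts} $ $
\begin{enumerate}
\item \label{clopen}
Two continuous lifts to $E$ of the same map $W \to X$ agree on an open and
closed subset of $W$.
\item \label{bijection}
A continuous bijection over $X$ between two coverings is an isomorphism.
\item \label{sheets}
If $X$ is non-empty and connected, $E$ is trivial if and only if a global
section passes through every point of $E$. The images of the global
sections then form a partition of $E$ into open sets, the \emph{sheets}.
\item \label{hlp}
If $W \subset X$ strongly deformation retracts onto $W_0$, every section
over $W_0$ extends to a section over $W$. This follows from the homotopy
lifting property, which coverings have with respect to all spaces
\cite[Ch.~2, \S 2]{S}.
\end{enumerate}
\end{facts}

Let $X$ be simply connected, with a point $x_0$. Let $Y$ be any space, and
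$E$ a covering of $X \times Y$. The restriction $E_y$ of $E$ to
$X \times \{y\}$ is trivial. The restriction $E^0$ of $E$ to
$\{x_0\} \times Y$ is a covering of $Y$. Given $e \in E^0$ over $y$, and
$x \in X$, we write $x \cdot e$ for the point over $(x, y)$ in the sheet of
$E_y$ that contains $e$. This defines a bijection over $X \times Y$, the
\emph{transport}
$$
\tau : X \times E^0 \longrightarrow E, \qquad \tau(x, e) = x \cdot e .
$$

\begin{definition}
We say that $E$ \emph{descends to $Y$} if it is isomorphic to
$X \times E'$ for some covering $E'$ of $Y$. A section $s$ of $E$ over a box
$V \times B$ is \emph{horizontal} if, for every $y \in B$, the set
$s(V \times \{y\})$ is contained in one sheet of $E_y$.
\end{definition}

\begin{remark} \label{descends}
If $Y$ is also simply connected and every covering of $X \times Y$ descends
to $Y$, then $X \times Y$ is simply connected.
\qed\end{remark}

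\begin{proposition} \label{horizontal}
The following conditions are equivalent:

(a) $E$ descends to $Y$.

(b) A horizontal section passes through every point of $E$.

(c) The transport $\tau$ is continuous.
\end{proposition}
\begin{proof}
If $E = X \times E'$, every local section $\sigma$ of $E'$ gives a
horizontal section $(x, y) \mapsto (x, \sigma(y))$. Thus (a) implies (b). By
\ref{facts} (\ref{bijection}), (c) implies (a).

Assume (b). Let $\sigma$ be a section of $E^0$ over an open set $B_0$, and
put $t(x, y') = x \cdot \sigma(y')$. Since $E^0 \to Y$ is a local
homeomorphism, it is enough to prove that every such $t$ is continuous. Fix
$y \in B_0$. Let $G$ be the open set of all $x \in X$ such that $t$ is
continuous on some box around $(x, y)$.

Given $x \in X$, take a horizontal section $s$ through $t(x, y)$, defined on
a box $V \times B$ with $B \subset B_0$. Then $s = t$ on $V \times \{y\}$.
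Suppose that $V$ contains a point $x'$ such that $t(x', -)$ is continuous on
a neighborhood of $y$. By \ref{facts} (\ref{clopen}), $s(x', -) = t(x', -)$
on an open neighborhood $B'$ of $y$. For $y' \in B'$ the sets
$s(V \times \{y'\})$ and $t(V \times \{y'\})$ then lie in the same sheet.
Hence $s = t$ on $V \times B'$, and $V \subset G$.

This applies to $x = x_0$, with $x' = x_0$. It also applies to every $x$ in
the closure of $G$, with $x' \in V \cap G$. So $G$ is open, closed and
non-empty, and therefore $G = X$.
\end{proof}

\section{Finitely linked spaces}
\label{linked}

Two sections that agree on $U \times \{y\}$ need not agree on any box
$U \times B$ with $y \in B$. For this reason we have to cover the
intersections of an open cover as well. The resulting structure is the
first stage of a hypercover in the sense of Verdier
\cite[Expos\'e V, 7]{SGA}. We write it in terms of spans, as in
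\cite[\S 3]{D}, where chains of spans serve to construct the connected
components of a covering projection.

\begin{definition}
A \emph{span cover} of $X$ consists of an open cover $\{U_i\}_{i \in I}$ and
a set of triples $(i, C, j)$, the \emph{spans}. Here $C$ is an open subset
of $U_i \cap U_j$, and for each pair $(i, j)$ the sets $C$ that occur cover
$U_i \cap U_j$.

A \emph{finite part} $F$ consists of a finite set $I_F \subset I$ and a
finite set of spans with both indices in $I_F$.

A \emph{function on $F$} is a family $\chi = \{\chi_i\}_{i \in I_F}$ of
locally constant functions $\chi_i : U_i \to \bb{Z}/2$ such that
$\chi_i = \chi_j$ on $C$ for every span $(i, C, j)$ of $F$.
\end{definition}

\begin{definition} \label{deflinked}
A space $X$ is \emph{finitely linked} if the following holds for every span
cover, every index $i$ and every $x \in U_i$. There are a finite part $F$
with $i \in I_F$, and an open set $V$ with $x \in V \subset U_i$, such that
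$\chi_i$ is constant on $V$ for every function $\chi$ on $F$.
\end{definition}

\begin{remark} \label{lc}
A locally connected space is finitely linked: take $I_F = \{i\}$ and $V$
connected.
\qed\end{remark}

A related weakening of local connectedness, with compact connected subsets
in place of finite parts, is used by Eda and Matijevi\'c \cite{EM} to lift
group structures to coverings.

\begin{theorem} \label{criterion}
A simply connected space $X$ is finitely linked if and only if, for every
space $Y$, every covering of $X \times Y$ descends to $Y$.
\end{theorem}
\begin{proof}
Assume that $X$ is finitely linked. Let $E$ be a covering of $X \times Y$,
let $e \in E$ lie over $(x, y)$, and let $t : X \to E_y$ be the section
through $e$. For each $a \in X$ choose a box $U_a \times B_a$ around
$(a, y)$, and a section $s_a$ over it with $s_a(-, y) = t$ on $U_a$. For each
$c \in U_a \cap U_b$, the sections $s_a$ and $s_b$ agree on a box
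$C \times B_{(a, C, b)}$ around $(c, y)$. The sets $U_a$ and the triples
$(a, C, b)$ form a span cover.

Take $F$ and $V$ as in definition \ref{deflinked}, for the index $x$ and the
point $x$. Let $B$ be the intersection of the finitely many sets $B_a$ and
$B_{(a, C, b)}$ that belong to $F$. Given $y' \in B$ and a sheet $\Sigma$ of
$E_{y'}$, let $\chi_a$ be the characteristic function of
$\{u \in U_a \;|\; s_a(u, y') \in \Sigma\}$. This is a function on $F$, so
$\chi_x$ is constant on $V$. Thus $s_x$ is horizontal on $V \times B$, and
$E$ descends by proposition \ref{horizontal}.

Assume now that the condition in definition \ref{deflinked} fails for some
span cover, index $i_0$ and point $x$. Let $\Lambda$ be the set of pairs
$\lambda = (F, V)$ with $i_0 \in I_F$ and $V$ open,
$x \in V \subset U_{i_0}$. It is directed by enlarging $F$ and shrinking $V$.
For each $\lambda$ choose a function $\chi^\lambda$ on $F$ such that
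$\chi^\lambda_{i_0}$ is not constant on $V$, and put $\chi^\lambda_i = 0$ for
$i \notin I_F$.

Let $Y = \Lambda \cup \{\infty\}$, where the points of $\Lambda$ are isolated
and the sets $\{\infty\} \cup \{\lambda \;|\; \lambda \geq \lambda_0\}$ are
the basic neighborhoods of $\infty$. On $(U_i \cap U_j) \times Y$ define
$$
g_{ij}(u, \lambda) = \chi^\lambda_i(u) + \chi^\lambda_j(u), \qquad
g_{ij}(u, \infty) = 0 .
$$
These functions are locally constant. Only the points $(u, \infty)$ need
checking. Take a span $(i, C, j)$ with $u \in C$; then $g_{ij}$ vanishes on
$C \times \{\lambda\}$ as soon as the finite part of $\lambda$ contains this
span.

The cocycle $\{g_{ij}\}$ defines a $\bb{Z}/2$-torsor $E$ over $X \times Y$,
with sections $s_i$ over $U_i \times Y$ such that $s_i = s_j + g_{ij}$. For
$\lambda \in \Lambda$ the sections $s_i(-, \lambda) + \chi^\lambda_i$ glue to
a global section of $E_\lambda$.

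Suppose that $E$ descends. By proposition \ref{horizontal} and
\ref{facts} (\ref{clopen}), $s_{i_0}$ is horizontal on some box
$V_0 \times B$ around $(x, \infty)$. Then $\chi^\lambda_{i_0}$ is constant on
$V_0$ for every $\lambda \in B \cap \Lambda$. But $B$ contains a pair
$(F, V)$ with $V \subset V_0$, a contradiction.
\end{proof}

\vspace{1ex}

{\bf Lindel\"of spaces}

We show next that under countability assumptions a simply connected space
is automatically finitely linked. The proof tests simple connectedness on
a covering with infinitely many sheets.

Following Michael \cite{M1}, $X$ is a \emph{$q$-space} if every point has
open neighborhoods $N_0, N_1, \ldots$ such that every sequence with
$x_n \in N_n$ has a cluster point. First countable spaces are $q$-spaces,
and so are \v{C}ech-complete spaces. We begin with a standard refinement
argument.

\begin{proposition} \label{refine}
Given a span cover of a regular paracompact space $X$, there are indices
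$i(a)$ and open sets $V_a$ with $a \in V_a \subset U_{i(a)}$, for $a \in X$,
having the following property. If $V_a \cap V_b \neq \emptyset$, then
$V_a \cap V_b \subset C$ for some span $(i(a), C, i(b))$.
\end{proposition}
\begin{proof}
Take a locally finite open cover $\{O_k\}$ with
$\overline{O}_k \subset U_{i_k}$. For $a \in X$ the set
$K_a = \{k \;|\; a \in \overline{O}_k\}$ is finite. Choose $k(a)$ with
$a \in O_{k(a)}$, and put $i(a) = i_{k(a)}$. For each $k \in K_a$ choose a
span $(i(a), C_k, i_k)$ with $a \in C_k$. Let $V_a$ be an open neighborhood
of $a$ which is contained in $O_{k(a)}$ and in these $C_k$, and which misses
$\overline{O}_k$ for all $k \notin K_a$. If $V_a$ meets $V_b$, then
$k(b) \in K_a$, and $V_a \subset C_{k(b)}$.
\end{proof}

\begin{theorem} \label{lindelof}
A simply connected regular Lindel\"of $q$-space is finitely linked. In
particular, so is every simply connected separable metrizable space.
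\end{theorem}
\begin{proof}
Suppose that the condition in definition \ref{deflinked} fails for some
span cover, index $i_0$ and point $x$. Let $N_n$ be neighborhoods of $x$ as
in the definition of $q$-space. A regular Lindel\"of space is paracompact,
so proposition \ref{refine} applies. Take a countable subcover
$V_{a_0}, V_{a_1}, \ldots$ with $a_0 = x$, and put
$W_n = V_{a_0} \cup \cdots \cup V_{a_n}$. Take also a span
$(i_0, C_0, i(a_0))$ with $x \in C_0$.

Let $F_n$ be the finite part with indices $i_0, i(a_0), \ldots, i(a_n)$,
whose spans are this span and those given by proposition \ref{refine} for
the pairs $a_k, a_l$ with $k, l \leq n$. For any function $\chi$ on $F_n$,
the restrictions of the $\chi_{i(a_k)}$ to the $V_{a_k}$ glue to a locally
constant function on $W_n$. This function equals $\chi_{i_0}$ on
$C_0 \cap V_{a_0}$. Apply the failure of \ref{deflinked} to $F_n$ and
$V = N_n \cap C_0 \cap V_{a_0}$. We obtain locally constant functions $f_n$
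and points $x_n$ with
$$
f_n : W_n \to \bb{Z}/2, \qquad x_n \in N_n \cap W_0, \qquad
f_n(x_n) \neq f_n(x).
$$

Let $M$ be the discrete $\bb{Z}/2$-vector space with basis
$e_0, e_1, \ldots\,$. For $k \leq n$, define on $W_k \cap W_n = W_k$ the
locally constant function
$$
g_{kn} = \sum_{k \leq l < n} f_l \, e_l .
$$
This cocycle defines an $M$-torsor over $X$. It is a covering, so it has a
global section. That is, there are locally constant functions
$b_n : W_n \to M$ with $b_k - b_n = g_{kn}$ on $W_k$ for $k \leq n$.

Write $b_n^l$ for the $l$-th coordinate of $b_n$, and fix $l$. The functions
$b_k^l - f_l$ on $W_k$, for $k \leq l$, and $b_n^l$ on $W_n$, for $n > l$,
agree on all overlaps. They glue to a locally constant function on $X$,
which is constant since $X$ is connected. Hence
\begin{equation} \label{coordinate}
b_k^l(x_l) - b_k^l(x) = f_l(x_l) - f_l(x) \neq 0
\qquad \text{for } k \leq l .
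\end{equation}

Let $x'$ be a cluster point of the sequence $x_l$, and choose $k$ with
$x' \in W_k$. Since $b_k$ is locally constant, $b_k(x_l) = b_k(x')$ for
infinitely many $l$. By (\ref{coordinate}), the element
$b_k(x') - b_k(x)$ of $M$ has infinitely many non-zero coordinates, which
is impossible.
\end{proof}

\section{Transport with a compact parameter}
\label{compact}

In this section $X$ is any simply connected space, and $E$ and $E^0$ are as
in section \ref{transport}.

\begin{proposition} \label{compactfamily}
Let $K$ be a compact Hausdorff space, and $\kappa : K \to E^0$ a continuous
map. Then the map $X \times K \to E$, $(x, k) \mapsto x \cdot \kappa(k)$, is
continuous.
\end{proposition}
\begin{proof}
There is a continuous surjection $\pi : K' \to K$ with $K'$ compact
Hausdorff and zero-dimensional; for example, let $K'$ be the
Stone-\v{C}ech compactification of the discrete set $K$. Since $\pi$ is
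perfect, $X \times \pi$ is a closed surjection, hence a quotient map. We may
therefore assume that $K$ is zero-dimensional.

Let $E'$ be the inverse image of $E$ on $X \times K$ under the map induced
by $K \to E^0 \to Y$. Then $\kappa$ is a section of $E'$ over
$\{x_0\} \times K$. It is enough to extend it to a global section, because
the extension is necessarily given by $x \cdot \kappa(k)$.

Let $\cc{F}$ be the sheaf on $X$ whose sections over $V$ are the sections of
$E'$ over $V \times K$. For every point of $X$ there are an open
neighborhood $U$, and a finite partition of $K$ into open and closed sets
$K_j$, such that $E'$ is trivial over each $U \times K_j$, with fiber $S_j$
say. By compactness of $K_j$, a continuous map $V \times K_j \to S_j$ is the
same as a locally constant map from $V$ to the set $C(K_j, S_j)$ of
continuous maps. So $\cc{F}$ is constant over $U$, with value
$\prod_j C(K_j, S_j)$.

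Thus $\cc{F}$ is locally constant, and its stalk at $x_0$ is the set of
sections of $E'$ over $\{x_0\} \times K$. Since $X$ is simply connected,
every element of this stalk extends to a global section.
\end{proof}

\begin{corollary} \label{firstcountable}
Let $X$ be simply connected. Every covering of $X \times Y$ descends to $Y$
in each of the following cases:

(a) $Y$ is locally compact Hausdorff.

(b) $X$ and $Y$ are first countable.
\end{corollary}
\begin{proof}
We check that $\tau$ is continuous. In case (a) every point of $E^0$ has a
compact Hausdorff neighborhood, and we apply proposition
\ref{compactfamily} to its inclusion.

In case (b) the space $X \times E^0$ is first countable. Given a convergent
sequence $(x_n, e_n) \to (x, e)$, apply the proposition to
$K = \bb{N} \cup \{\infty\}$, with $\kappa(n) = e_n$ and
$\kappa(\infty) = e$. It gives $x_n \cdot e_n \to x \cdot e$.
\end{proof}

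\section{The product theorem}
\label{products}

\begin{proposition} \label{infinite}
A product $X = \prod_{i \in I} X_i$ is simply connected if all its finite
subproducts are.
\end{proposition}
\begin{proof}
The space $X$ is non-empty and connected. Let $E$ be a covering of $X$, and
let $e \in E$ lie over $a = (a_i)$. For finite $J \subset I$, let $X_J$ be the
set of points that agree with $a$ outside $J$, and let
$\pi_J : X \to X_J$ be the projection. There is a unique section through $e$
over each $X_J$. These sections are compatible, so they define a map $s$ on
the dense subset $X' = \bigcup_J X_J$.

The space $X$ is covered by open sets $N = \pi_J^{-1}(V)$, with $V$ open in
$X_J$, over which $E$ is trivial. In such a trivialization $s$ is a function
$c : N \cap X' \to S$, locally constant on each $N \cap X_{J'}$. Let
$x \in N \cap X_{J'}$ with $J' \supset J$. The fiber of $\pi_J$ in $X_{J'}$
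through $x$ is connected, is contained in $N$, and contains $\pi_J(x)$. So
$c(x) = c(\pi_J(x))$.

Hence $c \circ \pi_J$ gives a section over $N$ that extends $s$. Two such
extensions agree on a dense subset of their common domain, and so on all
of it by \ref{facts} (\ref{clopen}). They glue to a global section through
$e$, and \ref{facts} (\ref{sheets}) applies.
\end{proof}

\begin{theorem} \label{positive} $ $

1. Let $X$ be a simply connected space which is finitely linked, or locally
compact Hausdorff. The first alternative holds if $X$ is separable
metrizable, or more generally a regular Lindel\"of $q$-space. Then
$X \times Y$ is simply connected for every simply connected space $Y$.

2. Consider any family of simply connected spaces, each of which is either
first countable or as in 1. Its product is simply connected. In particular,
every product of simply connected metrizable spaces is simply connected.
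\end{theorem}
\begin{proof} $ $

1. If $X$ is finitely linked, every covering of $X \times Y$ descends to $Y$
by theorem \ref{criterion}. If $X$ is locally compact Hausdorff, every
covering descends to $X$ by corollary \ref{firstcountable} (a), with the
factors interchanged. In both cases remark \ref{descends} applies. The
statement about $q$-spaces is theorem \ref{lindelof}.

2. By proposition \ref{infinite} we may assume that the family is finite.
The product of the first countable members is simply connected by corollary
\ref{firstcountable} (b) and induction. By 1, the other members can then be
multiplied in one at a time.
\end{proof}

In view of remark \ref{lc}, part 1 contains the theorem of Chevalley and
Bourbaki.

\section{A product which is not simply connected}
\label{example}

We use two spaces, each with a single non-isolated point and with a closed
cover that determines its topology. A function on their product can be
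continuous on all the pieces without being continuous. This phenomenon is
familiar from products of quotient maps and of $k$-spaces (Dowker
\cite{Do}, Michael \cite{M2}). The following construction turns it into a
covering.

\begin{construction} \label{cone}
{\bf The space $K(Z, \cc{D})$}

Let $Z$ be a Hausdorff space in which all points but one, $\infty$, are
isolated. Let $\cc{D} = \{D_\alpha\}_{\alpha \in A}$ be a cover of $Z$ by
subsets containing $\infty$; such subsets are closed. We assume:

\vspace{1ex}

$(\ast)$ \emph{A set $N \subset Z$ is a neighborhood of $\infty$ whenever
each $N \cap D_\alpha$ is a neighborhood of $\infty$ in $D_\alpha$.}

\vspace{1ex}

Let $\Delta$ be the set of finitely supported functions $m : A \to [0, 1]$
with $|m| = \sum_\alpha m(\alpha) \leq 1$. It carries the $\ell^1$ metric.
Write $\delta_\alpha$ for the characteristic function of $\alpha$. Put
$$
T = \{(z, m) \in Z \times \Delta \;|\; z \in D_\alpha \text{ whenever }
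m(\alpha) > 0\}, \qquad
T^\circ = \{(z, m) \in T \;|\; |m| < 1\}.
$$
The set $T$ is closed in $Z \times \Delta$. Adjoin a point $v$ to
$T^\circ$, and define
$$
K = K(Z, \cc{D}) = T^\circ \cup \{v\}, \qquad
\rho(z, m) = 1 - |m|, \qquad \rho(v) = 0 .
$$
We make $T^\circ$ an open subspace of $K$, and take the sets
$\{\rho < \varepsilon\}$ as basic neighborhoods of $v$. Then $K$ is regular
and $\rho$ is continuous. There is a continuous surjection $T \to K$ which
is the identity on $T^\circ$ and sends all other points to $v$. Accordingly,
a pair $(z, m) \in T$ with $|m| = 1$ will also denote $v$.
\end{construction}

\begin{proposition} \label{conesc}
The space $K(Z, \cc{D})$ is path connected and simply connected.
\end{proposition}
\begin{proof}
For $z \in Z$, let $L_z$ consist of $v$ and the points of $T^\circ$ with
first coordinate $z$. Put $K_\alpha = \bigcup_{z \in D_\alpha} L_z$. Consider
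the homotopies, both fixing $v$,
$$
H_\alpha((z, m), t) = (z,\; (1 - t) m + t \delta_\alpha)
\quad \text{on } K_\alpha,
$$
$$
H((z, m), t) = (z,\; (1 - t) m + t\, m / |m|)
\quad \text{on } \{\rho < 1\}.
$$
Each multiplies $\rho$ by $1 - t$, so it is continuous along
$\{v\} \times [0, 1]$ as well as elsewhere. Each contracts its domain to $v$,
and moves the points of $L_z$ within $L_z$. In particular $K$, the sets
$L_z$ and the sets $L_z \cap \{\rho < 1\}$ are path connected.

Let $E$ be a covering of $K$, and let $e \in E$ lie over $v$. By
\ref{facts} (\ref{hlp}) there is a section through $e$ over each $K_\alpha$.
Two of these sections agree on every $L_z$ where both are defined, since
$L_z$ is connected. So they define a map $s : K \to E$ over $K$, continuous
on each $K_\alpha$. We check that $s$ is continuous on the two open sets
$\{\rho < 1\}$ and $T^\circ$, which cover $K$.

By \ref{facts} (\ref{hlp}) there is a section through $e$ over
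$\{\rho < 1\}$. It agrees with $s$ on each connected set
$L_z \cap \{\rho < 1\}$. So $s$ is continuous on $\{\rho < 1\}$.

Let $s'$ be a section near $(\infty, 0)$ through $s(\infty, 0)$. Let $N$ be
the set of all $z$ such that $s'(z, 0)$ is defined and equal to $s(z, 0)$.
Since $s$ is continuous on $K_\alpha$, the set $N \cap D_\alpha$ is a
neighborhood of $\infty$ in $D_\alpha$. By $(\ast)$, $N$ is a neighborhood of
$\infty$. Hence the restriction of $s$ to $Z \times \{0\}$ is continuous.
Scaling $m$ is a strong deformation retraction of $T^\circ$ onto
$Z \times \{0\}$, so this restriction extends to a section over $T^\circ$.
The extension agrees with $s$ on each convex set $L_z \cap T^\circ$. So $s$
is continuous on $T^\circ$.

Thus a global section passes through every point over $v$. By path
lifting, every point of $E$ is joined by a path to a point over $v$, and so
lies on one of these sections. By \ref{facts} (\ref{sheets}), $E$ is
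trivial.
\end{proof}

\begin{construction} \label{XY}
{\bf The spaces $X$ and $Y$}

Let $R = \omega_1 \times \bb{N}$. We put two topologies on
$R \cup \{\infty\}$, in both of which the points of $R$ are isolated.

In the space $Z$, the basic neighborhoods of $\infty$ are the sets
$\{\infty\} \cup \{(\xi, n) \;|\; n \geq k\}$. Let $\cc{D}$ consist of the
countable sets
$$
D_\beta = \{\infty\} \cup \{(\xi, n) \;|\; \xi < \beta\},
\qquad \beta < \omega_1 .
$$
Suppose that a set $N$ containing $\infty$ is not a neighborhood of
$\infty$. Then it misses a sequence converging to $\infty$, and this sequence
lies in some $D_\beta$. So $(\ast)$ holds.

In the space $Z'$, the neighborhoods of $\infty$ are the sets that contain
$\infty$ and have countable complement. Let $\cc{D}'$ consist of the sets
$$
D'_k = \{\infty\} \cup \{(\xi, n) \;|\; n < k\}, \qquad k \in \bb{N} .
$$
Here $(\ast)$ holds because a countable union of countable sets is
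countable.

We define $X = K(Z, \cc{D})$ and $Y = K(Z', \cc{D}')$. The data belonging to
$Y$ are written $\Delta'$, $T'$, $\rho'$, $v'$.
\end{construction}

\begin{proposition} \label{topology}
The space $X$ is metrizable of weight $\aleph_1$, and the space $Y$ is
regular Lindel\"of.
\end{proposition}
\begin{proof}
Embed $Z$ in the unit ball of $\ell^1(R)$ by $\iota(\infty) = 0$ and
$\iota(\xi, n) = 2^{-n} \delta_{(\xi, n)}$. Consider the map
$$
X \longrightarrow \ell^1(R) \oplus \ell^1(\omega_1) \oplus \bb{R}, \qquad
(z, m) \mapsto \rho(z, m) \, (\iota(z), m, 1), \qquad v \mapsto 0 .
$$
Its last coordinate is $\rho$, so it is an embedding on $T^\circ$. Its
$\ell^1$ norm lies between $\rho$ and $3\rho$, so it is an embedding on all
of $X$. The target has weight $\aleph_1$, and $X$ contains the uncountable
discrete subspace $R \times \{0\}$.

The space $\Delta'$ is second countable. Given an open cover of
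$Z' \times \Delta'$, cover $\{\infty\} \times \Delta'$ by countably many
boxes $N_j \times V_j$, each contained in a member of the cover, with
$\infty \in N_j$. These boxes cover $(\bigcap_j N_j) \times \Delta'$. What
remains lies in a countable union of copies of $\Delta'$. Hence
$Z' \times \Delta'$ is Lindel\"of. So are its closed subspace $T'$ and the
continuous image $Y$ of $T'$.
\end{proof}

Define $h : Z \times Z' \to \{0, 1\}$ by $h(z, z') = 1$ if $z = z' \in R$, and
$h(z, z') = 0$ otherwise. Define $\varphi : X \times Y \to [0, 1]$ by
$$
\varphi((z, m), (z', m')) = (1 - |m|)\,(1 - |m'|)\; h(z, z'),
$$
and by $\varphi = 0$ if one of the coordinates is $v$ or $v'$. Let
$p = ((\infty, 0), (\infty, 0))$.

\begin{proposition} \label{phi} $ $

1. The function $\varphi$ is continuous on $(X \times Y) \setminus \{p\}$.

2. Every neighborhood of $p$ contains points other than $p$ where
$\varphi = 0$, and points where $\varphi = 1$.

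3. The map $f = \exp(2 \pi i \varphi) : X \times Y \to S^1$ is continuous.
\end{proposition}
\begin{proof} $ $

1. Since $0 \leq \varphi \leq \rho \rho'$, it is continuous at the points
with a coordinate $v$ or $v'$. We show that $h$ is constant near any other
point $((z, m), (z', m')) \neq p$. If $z \in R$ or $z' \in R$, this holds
because each point of $R$ is open and closed in both $Z$ and $Z'$.

Let $z = z' = \infty$, so that $m \neq 0$ or $m' \neq 0$. Suppose that
$m(\beta) > 0$. At all nearby points the $Z$-coordinate lies in $D_\beta$, by
the definition of $T$, while the $Z'$-coordinate avoids the countable set
$D_\beta \cap R$. So $h = 0$ there. Suppose that $m'(k) > 0$. At all nearby
points the $Z'$-coordinate lies in $D'_k$, while the $Z$-coordinate avoids
$D'_k \cap R$. Again $h = 0$ there.

2. A neighborhood of $\infty$ in $Z$ is uncountable, so it meets any
neighborhood of $\infty$ in $Z'$ in a point $r \in R$. We have
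$\varphi((r, 0), (\infty, 0)) = 0$ and $\varphi((r, 0), (r, 0)) = 1$.

3. At every point $\varphi$ equals $0$ or $\rho \rho'$, and $\rho \rho'$ tends
to $1$ at $p$. So $f$ tends to $1 = f(p)$ at $p$. Elsewhere 1 applies.
\end{proof}

\begin{theorem} \label{negative}
There are a metrizable space $X$ of weight $\aleph_1$ and a regular
Lindel\"of space $Y$, both path connected and simply connected, such that
$X \times Y$ has a connected covering which is a $\bb{Z}$-torsor. In
particular, $X \times Y$ is not simply connected.
\end{theorem}
\begin{proof}
Take the spaces of \ref{XY}. They have the stated properties by
propositions \ref{conesc} and \ref{topology}. Let
$$
E = \{(w, t) \in (X \times Y) \times \bb{R} \;|\; f(w) = \exp(2 \pi i t)\}
$$
be the inverse image under $f$ of the $\bb{Z}$-torsor $\bb{R} \to S^1$.

The set $O = (X \times Y) \setminus \{p\}$ is the union of the slices
$X \times \{y\}$ and $\{x\} \times Y$ that miss $p$. Each slice of one kind
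meets each slice of the other kind, so $O$ is connected. By
\ref{phi}, 1, the graph $G_n \subset E$ of $\varphi + n$ over $O$ is connected
for every $n \in \bb{Z}$.

The space $E$ is the union of these graphs and the points $(p, n)$. By
\ref{phi}, 2, the point $(p, n)$ lies in the closure of $G_n$ and in the
closure of $G_{n-1}$. Hence $E$ is connected.
\end{proof}

\begin{corollary}
There is a simply connected paracompact Hausdorff space whose square is
not simply connected.
\end{corollary}
\begin{proof}
Let $W$ be obtained from $X$ and $Y$ by identifying $v$ with $v'$. It is
Hausdorff and the union of two closed paracompact subspaces, so it is
paracompact. Sections over $X$ and over $Y$ through the same point over $v$
glue, so $W$ is simply connected. Finally, $X \times Y$ is a retract of
$W \times W$. The inverse image of $E$ under the retraction restricts to
$E$, and therefore is not trivial.
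\end{proof}

\begin{remark}
By theorem \ref{positive}, neither $X$ nor $Y$ is finitely linked. Since $X$
is a $q$-space and $Y$ is Lindel\"of, neither of these two hypotheses can be
omitted in theorem \ref{lindelof}, and Lindel\"of cannot be weakened to
paracompact.
\qed\end{remark}

\section{The shape of a product}
\label{shape}

Let $X$ and $Y$ be the spaces of \ref{XY}. Recall from \cite{MS} that a
non-empty space has the shape of a point if and only if every map from it
to an absolute neighborhood retract for metric spaces is null-homotopic.
Recall also that a shape equivalence induces a bijection on homotopy
classes of maps to $S^1$.

\begin{proposition} \label{trivialshape}
Every continuous map $g$ from $Y$ to a metrizable space is null-homotopic.
Thus $Y$ has the shape of a point.
\end{proposition}
\begin{proof}
Let $Q$ be the countable set of all $m \in \Delta'$ with rational values and
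$|m| < 1$. Fix $m \in Q$. The map $z \mapsto g(z, m)$ is defined on a
subspace of $Z'$ containing $\infty$, and is continuous at $\infty$. Its
target is metrizable, so it equals $g(\infty, m)$ outside a countable set.

Hence there is a countable set $P \subset R$ such that
$g(z, m) = g(\infty, m)$ whenever $z \notin P$, $m \in Q$ and
$(z, m) \in T'$. Every $m$ with $|m| < 1$ is a limit of elements of $Q$ with
the same support. So the equality holds for all $(z, m) \in Y$ with
$z \notin P$.

Let $r : Z' \to Z'$ fix the points of $P$ and send all other points to
$\infty$. This map is locally constant. Choose $k(z)$, depending only on
$r(z)$, such that $r(z) \in D'_{k(z)}$. Define
$H : Y \times [0, 1] \to Y$ by
$$
H((z, m), t) = (r(z),\; (1 - t) m + t \delta_{k(z)}), \qquad H(v', t) = v' .
$$
It is continuous, because $r$ and $k$ are locally constant and $H$
multiplies $\rho'$ by $1 - t$. The composite $g \circ H$ is a homotopy from
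$g$ to a constant map.
\end{proof}

\begin{theorem} \label{shapeproduct}
There are a metrizable space $X$, and a regular Lindel\"of space $Y$ with
the shape of a point, such that $X \times Y$ does not have the shape of $X$.
Thus the shape of a product of two paracompact Hausdorff spaces is not
determined by the shapes of the factors.
\end{theorem}
\begin{proof}
The space $Y$ has the shape of a point by proposition \ref{trivialshape}.
Since $X$ is simply connected, every map $X \to S^1$ lifts to $\bb{R}$, and
is null-homotopic. The map $f : X \times Y \to S^1$ of proposition \ref{phi}
is not null-homotopic. Otherwise it would lift to $\bb{R}$, and the torsor
$E$ of theorem \ref{negative} would be trivial.
\end{proof}

\end{document}
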